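\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem*{theo}{Theorem}
\newtheorem{qu}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\let\phi=\varphi
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cont}{\mathrm{Cont}_0}
\newcommand{\tCont}{\widetilde{\mathrm{Cont}}_0}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\SSu}{\mathrm{SS}}
\newcommand{\kk}{\mathbf{k}}

\begin{document}

\title{The failure of global hyperbolicity in contact geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Positive isotopies define a causal structure on Legendrian isotopy classes and on groups of contactomorphisms. We show that this structure does not control their Hofer geometry. If $N$ has dimension at least two and non-compact universal cover, then every non-empty causal diamond in the isotopy class of the fibres of $ST^*N$ has infinite Hofer diameter. Hence this class is not strongly causal and has no Cauchy hypersurface, although its Lorentzian distance is finite and continuous. On every contact manifold of dimension at least three, the Hofer norm of any non-trivial contactomorphism exceeds its order norm by an arbitrarily large factor for suitable contact forms. Finally, on the orderable manifolds $ST^*T^n$, $n\geq2$, every bi-invariant metric compatible with the order is bounded.
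\end{abstract}
\maketitle

\section{Introduction}

Let $(M,\xi=\ker\alpha)$ be a connected co-oriented contact manifold. We write $\Cont(M)$ for the group of time-one maps of compactly supported contact isotopies, and $\phi^\alpha_t$ for the Reeb flow. The \emph{Hamiltonian} of an isotopy with velocity field $X_t$ is the function $\alpha(X_t)$.

Following Eliashberg and Polterovich \cite{EP}, an isotopy of contactomorphisms or of Legendrians is called positive if its Hamiltonian is positive. We write $a\ll b$ if a positive isotopy leads from $a$ to $b$, and $a\preccurlyeq b$ if a non-negative one does. The \emph{diamonds}
$$D(a,b):=\{c\mid a\ll c\ll b\}$$
generate the interval topology of Chernov and Nemirovski \cite{CN2}. Here $a,b,c$ belong to an isotopy class $\cL$ of closed Legendrians or, if $M$ is closed, to $\Cont(M)$.

The same spaces carry a metric geometry. Shelukhin's Hofer norm \cite{Sh} is
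$$|\phi|_\alpha:=\inf\int_0^1\max_M|H_t|\,dt,$$
where $H_t$ runs over the Hamiltonians generating $\phi$. Rosen and Zhang \cite{RZ} derived from it the distance $d_\alpha(L_0,L_1):=\inf\{|\phi|_\alpha \mid \phi(L_0)=L_1\}$ on $\cL$.

Hedicke \cite{H} connected the two structures. He defined a Lorentzian distance $\tau_\alpha$, and showed that it is continuous and that it is finite exactly when $\preccurlyeq$ is a partial order. He also showed that diamonds are open for the Hofer metric. Recall that a spacetime is strongly causal if its diamonds generate its topology. It is globally hyperbolic if in addition its closed causal diamonds are compact, and then it has a Cauchy hypersurface. Among strongly causal spacetimes, global hyperbolicity is characterised by the finiteness of the Lorentzian distance throughout the conformal class. Hedicke therefore asked whether an orderable group $\Cont(M)$ is strongly causal, and whether it has other features of global hyperbolicity \cite[Questions 2 and 3]{H}. Both questions apply equally to the Legendrian isotopy classes studied in his paper. The main example is the class of the fibres of a spherical co-tangent bundle $ST^*N$, which contains the skies of all globally hyperbolic spacetimes with Cauchy hypersurface $N$.

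Later work supported this analogy. Nakamura \cite{N} and Allais and Arlove \cite{AA} showed that the interval topology is induced by a pseudo-metric defined from the order. On $\Cont(M)$ it comes from the \emph{order norm}
$$\|\phi\|_\alpha:=\inf\{T>0\mid \phi\text{ is generated by some }H_t\geq -T\text{ and by some }K_t\leq T\}.$$
Clearly $\|\phi\|_\alpha\leq|\phi|_\alpha$. Allais and Arlove also constructed time functions \cite{AA}, and showed that the order and Hofer distances between Legendrians agree $C^1$-locally \cite{AA2}. Hedicke and Shelukhin \cite{HS} used the Hofer norm to detect non-orderability.

We show that the analogy nevertheless breaks down. For the class of the fibres we prove that strong causality fails, that all diamonds are unbounded and that there are no Cauchy hypersurfaces. For contactomorphisms we prove that no estimate of $|\cdot|_\alpha$ by $\|\cdot\|_\alpha$ holds uniformly in $\alpha$, and that on non-compact manifolds the two topologies can differ. We do not settle Question 2 of \cite{H} as it is stated there, for the group of a closed manifold with a fixed contact form.

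Our last result concerns bi-invariant geometry. Unbounded bi-invariant metrics compatible with the order are known on many orderable manifolds, in particular on all closed ones with a periodic Reeb flow \cite{CS,FPR}; see \cite{Sa} for a survey. We show that orderability alone does not provide such a metric.

\section{Main Results}

Let $N$ be a connected complete Riemannian manifold of dimension $n\geq2$. Let $\alpha$ be the associated contact form on $ST^*N$, and let $\cL$ be the isotopy class of the fibres $F_x$. If the universal cover of $N$ is non-compact, then $\preccurlyeq$ is a partial order on $\cL$ by \cite{CN1}.

\begin{theorem}\label{thmleg}
Assume that the universal cover of $N$ is non-compact. Then every non-empty diamond in $\cL$ has infinite diameter with respect to $d_\alpha$.
\end{theorem}

For closed $N$ the same follows for every contact form, since all forms give equivalent distances.

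Call a piecewise smooth positive path $\R\to\cL$ \emph{inextendible} if it converges in neither direction in the completion of $(\cL,d_\alpha)$. A \emph{Cauchy hypersurface} is a subset of $\cL$ which every inextendible positive path meets exactly once.

\begin{cor}\label{corleg}
Under the assumption of Theorem \ref{thmleg}, the interval topology on $\cL$ differs from the topology of $d_\alpha$, and $\cL$ has no Cauchy hypersurface.
\end{cor}

\begin{proof}
Every non-empty open set of the interval topology contains a non-empty diamond. So no $d_\alpha$-ball is open in this topology.

Put $L_s:=\phi^\alpha_s(F_x)$, and choose a strictly increasing sequence $(s_j)_{j\in\mathbb Z}$ in $(0,1)$. By Theorem \ref{thmleg} there are $K_j\in D(L_{s_j},L_{s_{j+1}})$ with $d_\alpha(F_x,K_j)\geq|j|$. Joining them by positive paths gives an inextendible positive path in $D(L_0,L_1)$. In the same way we find one in $D(L_1,L_2)$. A Cauchy hypersurface would meet the first path in a point $P$ and the second in a point $Q$, with $P\ll L_1\ll Q$. Follow the first path up to $P$, then a positive path to $Q$, and then the second path. The result is inextendible and meets the hypersurface twice.
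\end{proof}

Next we consider contactomorphisms. No orderability assumption is needed.

\begin{theorem}\label{thmgroup}
Let $(M,\ker\alpha_0)$ be a contact manifold of dimension at least three, and let $\phi\in\Cont(M)$ be different from the identity. There are constants $A,c>0$ and contact forms $\alpha_\lambda$, $\lambda\geq1$, for the same contact structure, equal to $\alpha_0$ outside a fixed ball, such that
$$\|\phi\|_{\alpha_\lambda}\leq A\qquad\text{and}\qquad|\phi|_{\alpha_\lambda}\geq c\lambda .$$
\end{theorem}

\begin{cor}\label{corgroup}
Let $(M,\xi)$ have dimension at least three.
\begin{itemize}
\item[(i)] If $M$ is closed, then for every $\phi\neq id$ and every $C>0$ there is a contact form $\alpha$ with $\phi^\alpha_{-1}\ll\phi\ll\phi^\alpha_1$ and $|\phi|_\alpha>C$.
\item[(ii)] If $M$ is non-compact, there are a contact form $\alpha$ and a sequence $\phi_j\in\Cont(M)$ with $\|\phi_j\|_\alpha\to0$ and $|\phi_j|_\alpha\geq1$.
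\end{itemize}
\end{cor}

On a closed manifold any two contact forms are comparable, so (i) says nothing about the topologies. The following remains open, as does \cite[Question 2]{H}.

\begin{qu}
Is there a closed contact manifold such that $\Cont(M)$ is orderable and contains a diamond of infinite Hofer diameter?
\end{qu}

The relation $\preccurlyeq$ is also defined on the universal cover $\tCont(M)$. Call a conjugation invariant pseudo-norm $\nu$ on this group \emph{monotone} if $id\preccurlyeq\phi\preccurlyeq\psi$ implies $\nu(\phi)\leq\nu(\psi)$. The oscillation norm of Colin and Sandon \cite{CS} is an example. A quasimorphism $q$ is monotone if $\phi\preccurlyeq\psi$ implies $q(\phi)\leq q(\psi)$. Recall that $ST^*T^n$ is orderable \cite{EP}.

\begin{theorem}\label{thmtorus}
Let $n\geq2$. Every monotone conjugation invariant pseudo-norm on $\tCont(ST^*T^n)$ is bounded. In particular the oscillation norm is bounded. Every monotone homogeneous quasimorphism on this group vanishes.
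\end{theorem}

\section{Proofs for contactomorphisms}

If $\theta^*\alpha=f\alpha$, put $\theta_*K:=(fK)\circ\theta^{-1}$. If $\phi_t$ and $\psi_t$ have Hamiltonians $H_t$ and $K_t$, then $\phi_t\psi_t$ has Hamiltonian $H_t+(\phi_t)_*K_t$.

The first lemma provides loops that are positive at a given point. Loops that are positive on a subset are studied in \cite{U}.

\begin{lemma}\label{lemloop}
Let $\dim M\geq3$, and let $U$ be a neighbourhood of $x_0\in M$. There is a smooth $1$-periodic path of contactomorphisms $g_t$, supported in $U$ and with $g_0=id$, whose Hamiltonian satisfies $h_t(x_0)>0$ for all $t$.
\end{lemma}

\begin{proof}
Choose contact vector fields $X_i$ with compact support in $U$ which form a basis of $T_{x_0}M$. The map $s\mapsto\exp(\sum s_iX_i)(x_0)$ is a local diffeomorphism at $0$. Inverting it gives contactomorphisms $S_p$, supported in $U$ and depending smoothly on $p$ near $x_0$, with $S_p(x_0)=p$ and $S_{x_0}=id$.

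Take Darboux coordinates centred at $x_0$, with contact form $dz-\sum y_i\,dx_i$. For small $a>0$ define a $1$-periodic curve $\gamma$ by
$$x_1=a(1-\cos2\pi t),\qquad y_1=a\sin2\pi t,\qquad z=\int_0^ty_1\dot x_1\,ds-\pi a^2t,$$
all other coordinates being zero. The contact form has the value $-\pi a^2$ on $\dot\gamma$. Put $g_t:=S_{\gamma(t)}^{-1}$. Differentiating $g_t(\gamma(t))=x_0$ shows that the velocity field of $g_t$ at $x_0$ is $-dg_t(\dot\gamma(t))$. This vector is positively transverse to $\xi$.
\end{proof}

The second lemma is Shelukhin's energy-capacity inequality \cite{Sh}. We recall his proof, which uses a trick of Usher, because we need the constant to be independent of $\alpha$. Let $SM=\{r\alpha_x\mid r>0,\ x\in M\}\subset T^*M$ be the symplectisation.

\begin{lemma}[\cite{Sh}]\label{lemenergy}
Suppose that the lift of $\phi\in\Cont(M)$ to $SM$ displaces a symplectically embedded closed ball $E\subset\{r\alpha_x\mid r<1\}$ of capacity $e$. Then $|\phi|_\alpha\geq e/4$.
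\end{lemma}

\begin{proof}
Let $H_t$ generate $\phi$, and let $\Phi_t$ be the lifted isotopy, generated by $rH_t$. The path $\Psi_t:=\Phi_1\Phi_{1-t}^{-1}$ has the same endpoints and is generated by $(rH_{1-t})\circ\Psi_t^{-1}$. Let $\chi\colon SM\to[0,1]$ be equal to $1$ near $E$, with compact support in $\{r<1\}$. The compactly supported Hamiltonian $(\chi rH_{1-t})\circ\Psi_t^{-1}$ moves $E$ as $\Psi_t$ does, and so displaces it. Its Hofer length is at most $2\int_0^1\max|H_t|\,dt$. By \cite{LM}, a ball of capacity $e$ in any symplectic manifold has displacement energy at least $e/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgroup}]
Let $\phi_t$ be an isotopy from $id$ to $\phi$, with $\alpha_0$-Hamiltonian $H_t$. Choose $x_0$ with $\phi(x_0)\neq x_0$, and a loop $g_t$ as in Lemma \ref{lemloop}. Let $B$ be a closed ball around $x_0$ such that $\phi(B)\cap B=\emptyset$ and $h_t>0$ on $B$ for all $t$.

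For a positive integer $k$, the two paths $g_{\pm kt}\phi_t$ lead from $id$ to $\phi$. Their Hamiltonians are
$$H^\pm_t=\pm kh_{\pm kt}+(g_{\pm kt})_*H_t .$$
The second term is bounded independently of $k$, because $g_t$ is periodic. Fix $k$ so large that $H_t^+>0>H_t^-$ on $B$, and put $A:=\max|H_t^\pm|$.

Let $B'$ be a smaller ball in the interior of $B$. Put $\alpha_\lambda:=f_\lambda\alpha_0$, where $f_\lambda>0$ equals $\lambda$ on $B'$ and $1$ outside $B$. The $\alpha_\lambda$-Hamiltonians of the two paths are $f_\lambda H_t^\pm$. On $B$ their signs are unchanged, and outside $B$ their values are unchanged. Hence
$$f_\lambda H_t^+\geq-A\qquad\text{and}\qquad f_\lambda H_t^-\leq A,$$
so that $\|\phi\|_{\alpha_\lambda}\leq A$.

Fix a symplectic ball of some capacity $4c>0$ in $\{r(\alpha_0)_x\mid r<1,\ x\in B'\}$. Multiplying it by $\lambda$ gives a ball of capacity $4c\lambda$ in $\{r(\alpha_\lambda)_x\mid r<1,\ x\in B'\}$. The lift of $\phi$ displaces this ball, so $|\phi|_{\alpha_\lambda}\geq c\lambda$ by Lemma \ref{lemenergy}.
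\end{proof}

\begin{proof}[Proof of Corollary \ref{corgroup}]
(i) Put $\alpha:=\alpha_\lambda/(2A)$ with $\lambda$ large. Then $|\phi|_\alpha>C$. There are paths $\phi_t^+$ and $\phi_t^-$ from $id$ to $\phi$ whose Hamiltonians are at least $-\frac12$ and at most $\frac12$ respectively. The Reeb flow preserves $\alpha$. So $\phi^\alpha_{t-1}\phi^+_t$ is a positive path from $\phi^\alpha_{-1}$ to $\phi$, and $\phi^\alpha_t\phi^-_{1-t}$ is a positive path from $\phi$ to $\phi^\alpha_1$.

(ii) Choose a locally finite sequence of disjoint closed balls $U_j$, and $\phi_j\neq id$ generated by an isotopy supported in the interior of $U_j$. The preceding proof can be carried out inside $U_j$, and both of its estimates involve the contact form only on $U_j$. Taking $\lambda$ large and rescaling, we obtain a form on $U_j$ such that every extension $\alpha$ of it satisfies $\|\phi_j\|_\alpha\leq1/j$ and $|\phi_j|_\alpha\geq1$. Let $\alpha$ be a common extension of these forms.
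\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtorus}]
We regard contact Hamiltonians as $1$-homogeneous functions on the complement of the zero section in $T^*T^n=T^n\times\R^n$. Let $R\in\tCont(ST^*T^n)$ be the time-one flow of $|p|$. By the fragmentation lemma \cite{Ba}, $R=\psi_1\cdots\psi_k$, where $\psi_i$ is represented by an isotopy supported in an embedded standard contact ball $B_i$.

Let $\theta$ be a co-orientation preserving contactomorphism, not necessarily isotopic to the identity. By the contact disc theorem \cite[Section 2.6]{Ge}, any two co-orientation preserving embeddings of the standard ball in a connected contact manifold differ by a contact isotopy. So $\theta$ agrees on $B_i$ with some $\theta_i\in\Cont(ST^*T^n)$. Then $\theta\psi_i\theta^{-1}=\theta_i\psi_i\theta_i^{-1}$ holds for the representing paths. For a conjugation invariant pseudo-norm $\nu$ this gives
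\begin{equation}\label{eqconj}
\nu(\theta R\theta^{-1})\leq\sum_i\nu(\psi_i)=:C,
\end{equation}
with $C$ independent of $\theta$.

Fix a positive integer $m$. For each $j=1,\dots,n$ choose $i\neq j$, and define $A_j\in SL(n,\mathbb Z)$ by $A_jp=p+mp_je_i$. The time-one flow $R_j$ of $|A_jp|$ is the conjugate of $R$ by the lift of a linear automorphism of $T^n$. Since $|A_jp|+|p|\geq m|p_j|$, we have
$$n|p|+\sum_j|A_jp|\geq m|p|.$$
Functions of $p$ Poisson commute, and therefore
\begin{equation}\label{eqdom}
id\preccurlyeq R^m\preccurlyeq R^nR_1\cdots R_n .
\end{equation}
If $\nu$ is monotone, \eqref{eqconj} and \eqref{eqdom} give $\nu(R^m)\leq2nC$ for all $m$. Any $\phi$ satisfies $id\preccurlyeq R^m\phi\preccurlyeq R^{2m}$ for large $m$. Hence $\nu(\phi)\leq\nu(R^m)+\nu(R^{2m})\leq4nC$.

A homogeneous quasimorphism $q$ is conjugation invariant and additive up to a bounded error. So $q(\theta R\theta^{-1})$ is bounded independently of $\theta$, as in \eqref{eqconj}. If $q$ is monotone, \eqref{eqdom} shows that $mq(R)$ is bounded, so $q(R)=0$. Since $R^{-m}\preccurlyeq\phi\preccurlyeq R^m$ for large $m$, we get $q(\phi)=0$.
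\end{proof}

\section{Spherical co-tangent bundles and sheaves}

Spectral invariants are monotone along positive paths, so they are bounded on diamonds. For Theorem \ref{thmleg} we need a lower bound for $d_\alpha$ that is not monotone. We use gaps between critical values.

Let $X$ be a connected non-compact Riemannian manifold of dimension at least two, and let $\rho\colon X\to\R$ be smooth with $|d\rho|\leq1$. Let $\Lambda\subset ST^*X$ be a closed Legendrian whose front lies in a smoothly embedded closed ball $Q\subset X$ on which $d\rho\neq0$. A \emph{critical point} of $(\Lambda,\rho)$ is a point $z\in Q$ with $[d\rho_z]\in\Lambda$, and $\rho(z)$ is then a \emph{critical value}. A critical value is \emph{simple} if it belongs to exactly one critical point, and the section $[d\rho]$ is transverse to $\Lambda$ at that point.

\begin{prop}\label{propgap}
Let $\phi_t$ be a contact isotopy of $ST^*X$, not necessarily compactly supported, with $\phi_0=id$ and Hamiltonian satisfying $\sup|H_t|<T$. Suppose that $\phi_1(F_y)=\Lambda$ for some $y\in X$. If $(\Lambda,\rho)$ has two simple critical values, each at distance at least $\ell$ from every other critical value, then $\ell\leq4T$.
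\end{prop}

We use complexes of sheaves over $\kk=\mathbb Z_2$, and write $\SSu$ for the microsupport \cite{KS}. Extend the isotopy to an open interval $I\supset[0,1]$, keeping $|H_t|\leq T_0$ for some $T_0<T$, and lift it homogeneously to $T^*X\setminus0$. Applying the kernel of Guillermou, Kashiwara and Schapira to the skyscraper sheaf $\kk_y$ gives the following.

\begin{theo}[\cite{GKS}]
There is a locally bounded complex $\mathcal F$ on $X\times I$, with support proper over $I$, such that:
\begin{itemize}
\item[(i)] $\mathcal F_0=\kk_y$, where $\mathcal F_t:=\mathcal F|_{X\times\{t\}}$;
\item[(ii)] away from the zero section, $\SSu(\mathcal F)$ consists of the covectors $\eta-|\eta|H_t([\eta])\,dt$ with $[\eta]\in\phi_t(F_y)$;
\item[(iii)] away from the zero section, $\SSu(\mathcal F_t)$ is the cone over $\phi_t(F_y)$, and $\mathcal F_t$ is simple along it.
\end{itemize}
\end{theo}

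Put $V_t(a):=H^*(\{\rho\leq a\};\mathcal F_t)$. For $a\geq b$ there is a restriction map $V_t(a)\to V_t(b)$. The next lemma is a form of the stability theorem of Asano and Ike \cite{AI}.

\begin{lemma}\label{leminter}
For all $a\in\R$ there are maps $V_0(a)\to V_1(a-T)$ and $V_1(a)\to V_0(a-T)$ such that the compositions $V_t(a)\to V_t(a-2T)$, $t=0,1$, are the restriction maps.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the direct image of $\mathcal F$ under $\rho\times id\colon X\times I\to\R\times I$. This map is proper on the support, so $V_t(a)=H^*((-\infty,a]\times\{t\};\mathcal P)$. By (ii), the bound $|d\rho|\leq1$ and \cite[Proposition 5.4.4]{KS},
$$\SSu(\mathcal P)\subset\{\sigma\,dr+\tau\,dt\mid|\tau|\leq T_0|\sigma|\}.$$
Define
\begin{align*}
Z_0(a)&:=\{(r,t)\mid0\leq t\leq1,\ r\leq a-Tt\},\\
Z_1(a)&:=\{(r,t)\mid0\leq t\leq1,\ r\leq a-T(1-t)\}.
\end{align*}

\textbf{Claim:} For $i=0,1$, restriction to $t=i$ gives an isomorphism $H^*(Z_i(a);\mathcal P)\to V_i(a)$.

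By symmetry it suffices to treat $i=0$. Let $E:=\{r+Tt\leq a\}\subset\R\times I$. The non-zero covectors of $\SSu(\kk_E)$ are $-\mu(dr+T\,dt)$ with $\mu>0$. Their negatives do not lie in $\SSu(\mathcal P)$. By \cite[Proposition 5.4.14]{KS}, every covector of $\SSu(\mathcal P\otimes\kk_E)$ therefore has the form
$$(\sigma-\mu)\,dr+(\tau-\mu T)\,dt,\qquad\mu\geq0,\quad|\tau|\leq T_0|\sigma|.$$
If its first component vanishes, its second component is non-positive. So the direct image $\mathcal W$ of $\mathcal P\otimes\kk_E$ on $I$ does not have $dt$ in its microsupport at any point.

Apply the microlocal Morse lemma \cite[Corollary 5.4.19]{KS} to $\mathcal W\otimes\kk_{\{t\geq0\}}$ and the function $t$. It shows that the restrictions $H^*([0,b);\mathcal W)\to H^*([0,b');\mathcal W)$ are isomorphisms for $0<b'<b$. Letting $b\searrow1$ and $b'\searrow0$ gives $H^*([0,1];\mathcal W)\cong H^*(\{0\};\mathcal W)$. This is the claim.

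The slice of $Z_0(a)$ at $t=1$ is $(-\infty,a-T]$. Extending a class from $V_0(a)$ to $Z_0(a)$ and restricting it to this slice defines the first map. The second is defined in the same way using $Z_1(a)$. The assertion about the compositions follows from the inclusions $Z_1(a-T)\subset Z_0(a)$ and $Z_0(a-T)\subset Z_1(a)$, since the extensions are unique.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propgap}]
The complex $\mathcal F_1$ has compact support and is locally constant on $X\setminus Q$. This set is connected and not relatively compact, so $\mathcal F_1$ is supported in $Q$. Hence $d\rho_z\in\SSu(\mathcal F_1)$ if and only if $z$ is a critical point of $(\Lambda,\rho)$.

By the microlocal Morse lemma, $V_1(a)\to V_1(b)$ is an isomorphism if $[b,a]$ contains no critical value. Suppose instead that $[b,a]$ contains a single critical value $c\in(b,a)$, which is simple with critical point $z$. Then the relative term of the restriction is $(R\Gamma_{\{\rho\geq c\}}\mathcal F_1)_z$, see \cite[Section 5.4]{KS}. By (iii) and transversality this complex has one-dimensional cohomology \cite[Section 7.5]{KS}. So in this case the restriction is not an isomorphism.

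Assume that $\ell>4T$. The closed intervals of radius $2T$ around the two simple critical values are disjoint. So one of these values, say $c$, satisfies $\rho(y)\notin[c-2T,c+2T]$. By (i), all restriction maps of $V_0$ within this interval are isomorphisms. Lemma \ref{leminter} gives maps
\begin{align*}
V_1(c+3T)&\xrightarrow{f_1}V_0(c+2T)\xrightarrow{f_2}V_1(c+T)\xrightarrow{f_3}V_0(c)\\
&\xrightarrow{f_4}V_1(c-T)\xrightarrow{f_5}V_0(c-2T)\xrightarrow{f_6}V_1(c-3T).
\end{align*}
The compositions $f_2f_1$ and $f_3f_2$ are isomorphisms. Hence $f_2$ is bijective, and so is $f_3$. In the same way $f_5f_4$ and $f_6f_5$ are isomorphisms, so $f_5$ and $f_4$ are bijective. Thus the restriction $f_4f_3\colon V_1(c+T)\to V_1(c-T)$ is an isomorphism. This contradicts the previous paragraph.
\end{proof}

\section{Diamonds in Legendrian isotopy classes}

A diamond $D(L_-,L_+)$ is preserved by every contact isotopy that fixes $L_-$ and $L_+$. These Legendrians have codimension at least two, so such an isotopy can carry a piece of a third Legendrian anywhere. We use this freedom to create critical values and then to pull them apart. The idea of enlarging Floer theoretic invariants of a Legendrian by a contact isotopy appears in work of Dimitroglou Rizell \cite{DR}.

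First we find long charts in $N$.

\begin{lemma}\label{lemchart}
Let $N$ be as in Theorem \ref{thmleg}. There are a point $x\in N$ and a connected non-compact Riemannian covering $X\to N$ with the following property. For every $b>0$ there are
\begin{itemize}
\item a smooth function $\rho\colon X\to\R$ with $|d\rho|\leq1$, and
\item a chart $(u,v)$ of $N$ centred at $x$, mapping an open set $U$ onto $(-\delta,b)\times\R^{n-1}$ for some $\delta>0$,
\end{itemize}
such that $\rho=u$ on some lift $\tilde U\subset X$ of $U$.
\end{lemma}

\begin{proof}
Let $X=N$ if $N$ is non-compact, and let $X$ be the universal cover otherwise. It suffices to find $\rho$ with $|d\rho|\leq1$ and an embedded arc in $N$ starting at $x$, such that along a lift of the arc $\rho$ starts at $0$, has positive derivative and eventually exceeds $b$. Indeed, we can then extend the arc slightly backwards and take a thin tubular neighbourhood whose fibres lift to level sets of $\rho$.

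Suppose first that $N$ is non-compact or that $n\geq3$. Choose a minimising geodesic ray $\gamma\colon[0,\infty)\to X$, and let $x$ be the image of $\gamma(1)$ in $N$. The distance from $\gamma(0)$ is smooth near the segment $\gamma([1,2b+2])$, because a ray contains no cut point of its origin. Smooth the distance function away from this segment so that its differential has norm at most $2$. Subtracting $1$ and dividing by $2$ gives $\rho$. If $X=N$, the segment is the required arc. Otherwise $n\geq3$, and a $C^1$-small perturbation makes its projection to $N$ embedded.

In the remaining case $N$ is a closed surface other than $S^2$ and $\R P^2$. It contains a two-sided simple closed curve with non-zero class in $H_1(N;\R)$. If $N$ is orientable, take a non-separating curve, and otherwise take the boundary of one of its cross-caps. Choose a closed $1$-form with positive period on this curve. After adding an exact form and rescaling, it is positive along the curve and has norm at most $1$. Let $x$ lie on the curve, and let $\rho$ be the primitive on $X$ that vanishes at a lift of $x$. An embedded spiral starting at $x$, which stays $C^1$-close to the curve and makes sufficiently many turns, is the required arc.
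\end{proof}

\begin{proof}[Proof of Theorem \ref{thmleg}]
Let $D$ be a non-empty diamond, and let $x$ be as in Lemma \ref{lemchart}. The group $\Cont(ST^*N)$ acts transitively on $\cL$. Its elements map diamonds to diamonds. They are bi-Lipschitz for $d_\alpha$, since their conformal factors are bounded above and away from zero. So we may assume that $F_x\in D$. Given $\ell>0$, we construct $L\in D$ with $d_\alpha(F_x,L)\geq\ell/4$.

Take $\rho$ and $U$ from Lemma \ref{lemchart} with $b=3\ell+2$. For small $\epsilon\in(0,1)$ put $L_\pm:=\phi^\alpha_{\pm\epsilon}(F_x)$. A positive path stays positive when it is composed with a sufficiently slow Reeb flow in either direction. So $L_\pm\in D$ if $\epsilon$ is small, and then
$$F_x\in D(L_-,L_+)\subset D.$$
We also take $\epsilon$ smaller than the injectivity radius at $x$, and so small that the closed $\epsilon$-ball around $x$ lies in $U\cap\{u<1\}$. Then $L_\pm$ are disjoint from $F_x$ and lie over $U\cap\{u<1\}$. Any element of $\Cont(ST^*N)$ that fixes $L_-$ and $L_+$ maps $F_x$ into $D$.

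\textbf{Step 1: Creating critical values.}
The set $W:=ST^*U\setminus(L_-\cup L_+)$ is connected, since $L_\pm$ have codimension $n\geq2$. Let $\Sigma\subset ST^*U$ be the image of the section $[du]$. Compactly supported contact isotopies of $W$ act transitively on pairs of distinct points equipped with Lagrangian subspaces of the contact hyperplanes. Use such an isotopy to move two points of $F_x$ to two points of $\Sigma$ over $\{u>1\}$, so that the image of $F_x$ is tangent to the fibres there. At these two points the image is transverse to $\Sigma$.

After a further small contact isotopy supported in $W$, the image is transverse to $\Sigma$ everywhere, and it still meets $\Sigma$ at least twice over $\{u>1\}$. There are then finitely many intersection points. Near each of them we can apply a small translation in $u$, by cutting off the contact Hamiltonian of this translation. Since translations preserve $\Sigma$, we can arrange in this way that the intersection points have distinct values of $u$.

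Call the resulting Legendrian $L'$. All critical values of $(L',u)$ are simple, and at least two of them exceed $1$. Let $c_1<c_2$ be the two smallest critical values above $1$.

\textbf{Step 2: Stretching.}
Choose an increasing diffeomorphism $\kappa$ of $(-\delta,3\ell+2)$ which is the identity on $(-\delta,1]$ and near the right end, satisfies
$$\kappa(c_1)=1+\ell,\qquad\kappa(c_2)=1+2\ell,$$
and maps all larger critical values above $1+3\ell$. Consider the isotopy $(u,v)\mapsto((1-s)u+s\kappa(u),v)$ of $U$. Multiply its velocity field by a compactly supported function of $v$ that equals $1$ near the front of $L'$. This gives a compactly supported isotopy of $N$ which is the identity on $U\cap\{u\leq1\}$. Its lift to $ST^*N$ fixes $L_\pm$.

Let $L$ be the image of $L'$ under the time-one map of this lift. Then $L\in D$, and the front of $L$ lies in a closed ball in $U$. The critical values of $(L,u)$ are the images under $\kappa$ of those of $(L',u)$. In particular $1+\ell$ and $1+2\ell$ are simple critical values, each at distance at least $\ell$ from every other critical value.

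\textbf{Step 3: The lower bound.}
Let $T>d_\alpha(F_x,L)$. There is a compactly supported contact isotopy of Hofer length less than $T$ which takes $F_x$ to $L$. After reparametrising it, we may assume that its Hamiltonian satisfies $\sup|H_t|<T$. Lift the isotopy to $ST^*X$. Its time-one map takes the preimage of $F_x$ onto the preimage of $L$. So it takes some fibre $F_y$ to the lift $\Lambda\subset ST^*\tilde U$ of $L$.

Since $\rho=u$ on $\tilde U$, Proposition \ref{propgap} applies to $(\Lambda,\rho)$ and gives $\ell\leq4T$. Hence $d_\alpha(F_x,L)\geq\ell/4$. As $\ell$ was arbitrary, $D$ has infinite diameter.
\end{proof}

\end{document}
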